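\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,xcolor,mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newenvironment{mybox}
{\begin{mdframed}[hidealllines=true,backgroundcolor=gray!10]}
{\end{mdframed}}
\newcommand{\Read}{\textsc{Read}}
\newcommand{\Total}{\textsc{Total}}
\newcommand{\caP}{\mathcal{P}}

\title{Maintaining Greedy Matchings under Arbitrary Edge Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first sublinear-time dynamic algorithm for the \emph{greedy} (lexicographically first) maximal matching when the order of the edges is chosen by an adversary. In a graph with at most $m$ vertices and edges, our algorithm handles edge insertions and deletions in $O(m^{2/3}\log m)$ amortised time, maintains the weight of the greedy matching, and reports the mate of any vertex in $O(\log^2 m)$ time. We also construct an oracle of size $O(m)$ that handles any batch of $d$ changes in $O(d^4\log^2 m)$ worst-case time. Both structures are deterministic and extend to arbitrary comparator circuits. Fast updates were previously known for a \emph{random} order [Behnezhad, Derakhshan, Hajiaghayi, Stein, and Sudan, FOCS'19], while the algorithms for arbitrary orders need $\Omega(m)$ time per update. Under the OMv conjecture, our exponent $2/3$ cannot be lowered below $1/2$; we do not close this gap.
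\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Many matchings are dictated by priorities. Students choose seats in the order of their exam scores, and a standard heuristic for weighted matching repeatedly takes the heaviest available edge. Both follow the same rule. Each edge of a graph $G=(V,E)$ has a distinct \emph{rank}; we scan the edges by increasing rank and take an edge whenever both of its endpoints are still free. The result is the \emph{greedy matching} of $G$. It is also the unique stable matching of a market whose pairs are ranked globally \cite{ALMO08}.

This matching is fragile. Take a path whose ranks increase from left to right. If we delete its first edge, then every other edge enters or leaves the matching. Hence no algorithm can keep an explicit copy of the greedy matching in less than linear time per update. One may still hope to keep it \emph{implicitly}, so that questions about it can be answered quickly.

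This is the problem we study. The graph undergoes edge insertions and deletions, and each inserted edge comes with an arbitrary rank and weight. We want to report the total weight of the current greedy matching, and the mate of any given vertex in it. Throughout, $m$ is an upper bound on $|V|+|E|$, and $n=|V|$.

\subsection{Previous Works}

Dynamic matching has a large literature, but the fast algorithms rely on some freedom in choosing the matching.
\begin{enumerate}[(1)]
\item If \emph{any} maximal matching will do, then logarithmic \cite{BGS11} and even constant \cite{Sol16} amortised update time is possible against an oblivious adversary. Bernstein, Bhattacharya, Kiss, and Saranurak \cite{BBKS25} gave a deterministic algorithm with update time $\tilde O(n^{8/9})$, which Chuzhoy, Khanna, and Song \cite{CKS26} improved to $n^{1/2+o(1)}$.
\item Behnezhad, Derakhshan, Hajiaghayi, Stein, and Sudan \cite{BDHSS19} maintain the greedy matching in polylogarithmic time, provided that the ranks are random and independent of the updates. In this case an update changes few edges in expectation.
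\item For arbitrary ranks, computing the greedy matching is equivalent to evaluating a \emph{comparator circuit} \cite{MS92,CFL14}, a problem not known to be in $\mathsf{NC}$. Miltersen, Subramanian, Vitter, and Tamassia \cite{MSVT94} considered the dynamic versions of both problems and showed that an update can be performed in logarithmic space. This gives fast parallel updates, but no sublinear bound on the sequential time.\label{it:msvt}
\item Angriman, Boro\'n, and Meyerhenke \cite{ABM22} maintain the greedy matching for arbitrary weights by a dynamic version of the Suitor algorithm. It is fast in experiments, but it stores the matching explicitly and so takes linear time on the path above.\label{it:suitor}
\end{enumerate}

\paragraph{Arbitrary ranks?} Only (\ref{it:msvt}) and (\ref{it:suitor}) allow the adversary to choose the ranks, and both follow the effect of an update step by step. It is not clear how to skip steps. Whether a vertex takes an edge depends on whether the other endpoint is free at that point of the scan, and each earlier update may have changed this for a constant fraction of all vertices. To our knowledge, the following question was open, even for graphs of bounded degree.

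\begin{mybox}
\begin{problem}\label{p:dyn}
Can the greedy matching for arbitrary ranks be maintained with update and query time $O(m^{1-\epsilon})$, for some constant $\epsilon>0$?
\end{problem}
\end{mybox}

One can also ask the question in the \emph{sensitivity} model. Here the graph is fixed, and a query proposes a batch of $d$ insertions and deletions which are undone afterwards. Recomputation takes linear time, while a table of all answers takes $m^{\Omega(d)}$ space.

\begin{mybox}
\begin{problem}\label{p:sens}
Is there an oracle of small size that answers queries about the greedy matching after $d$ changes in $\mathrm{poly}(d,\log m)$ time?
\end{problem}
\end{mybox}

\subsection{Our Results}

We solve both problems. Our main result concerns the fully dynamic setting.

\begin{mybox}
\begin{theorem}\label{t:dyn}
There is a deterministic data structure of size $O(m)$ that processes an initial graph and any $T$ edge insertions and deletions, with arbitrary ranks, in total time $O((m+Tm^{2/3})\log m)$. It maintains the weight of the greedy matching, and reports the mate of any vertex in $O(\log^2 m)$ time.
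\end{theorem}
\end{mybox}

Some polynomial dependence on $m$ is likely to be necessary: under the Online Matrix-Vector (OMv) conjecture \cite{HKNS15}, update and query time $O(m^{1/2-\epsilon})$ is impossible (Claim~\ref{c:omv}). In the sensitivity model, however, the dependence is polylogarithmic.

\begin{mybox}
\begin{theorem}\label{t:sens}
For every $d\le m$, one can deterministically construct in polynomial time an oracle of size $O(m)$ with the following property. Given at most $d$ edge insertions and deletions, it computes the weight of the new greedy matching in $O(d^4\log^2 m)$ time, after which it reports the new mate of any vertex in $O(\log^2 m)$ time.
\end{theorem}
\end{mybox}

Changing the rank of an edge takes two updates. A vertex can be removed in one update, whatever its degree, by joining it to a private dummy vertex with an edge of smallest rank.

\subsection{Notation}

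We work in the word RAM model, and assume that ranks and weights occupy $O(1)$ words.

A \emph{comparator circuit} consists of \emph{registers}, each holding a bit with a given initial value, and \emph{gates}, which are executed at distinct \emph{times}. A gate $(p,q)$ acts on two different registers by
\[(x_p,x_q)\gets(x_p\wedge x_q,\ x_p\vee x_q).\]
It \emph{fires} if it changes them, i.e., if $x_p=1$ and $x_q=0$ beforehand. The gates acting on a register divide its lifetime into intervals called \emph{wires}. Thus each gate has two input wires, an AND output, and an OR output. The \emph{run} of the circuit assigns to each wire the bit that it carries. An \emph{instant} is a moment at which no gate is executed.

Flipping one input of a gate flips exactly one of its outputs. Therefore:
\begin{equation}
\textit{a gate never increases the Hamming distance between two states of the registers.}\tag{$*$}\label{e:lip}
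\end{equation}
In particular, inserting or deleting a gate changes at most two registers at each instant.

\section{An Overview of Our Data Structures}

The greedy scan is a comparator circuit with $N=O(m)$ gates, so it suffices to maintain the run of such a circuit. By (\ref{e:lip}), an update affects few registers at any instant. The difficulty is that it may affect $\Omega(N)$ wires in total.

\paragraph{Reducing the width.} We work in phases of $k$ updates. As in offline dynamic algorithms (e.g.\ \cite{Epp94}), we would like to shrink the instance to a size that depends only on $k$, but we must do so without knowing the updates. We treat the outputs of each updated gate as unknown bits, and mark every wire that becomes unknown in three-valued logic. Marks are never removed during a phase, so this costs $O(N)$ in total. The marked wires form at most $2k$ paths, which we call \emph{strands}. We are left with a circuit of width $2k$, which may still have $\Omega(N)$ gates.

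\paragraph{Few gates matter.} When two strands meet at a gate, they either keep their bits or \emph{swap} them. It turns out that the strands can be ordered so that every swap moves a $1$ upwards. A classical counting argument for sorting networks then shows that only $O(k^2)$ gates swap during the entire phase. These gates cut the strands into $O(k^2)$ pieces, and we store one bit per piece.

\paragraph{Watching the other gates.} We must still notice when a gate swaps for the first time. A gate that does not swap imposes an inequality between the bits of two pieces, and there are $O(k^3)$ distinct inequalities. Checking all of them after each update would be too slow. Instead, each inequality is \emph{watched} by one piece whose bit satisfies it, and we look at it only when that bit changes. This is the watched-literal technique of SAT solvers \cite{Chaff}. Its cost is governed by the piece that changes \emph{less} often, and (\ref{e:lip}) bounds the sum of these costs by $O(k^3)$ per phase. Taking $k\approx N^{1/3}$ gives Theorem~\ref{t:dyn}.

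\paragraph{Choosing the strands in advance.} The oracle has no time to mark wires. It needs a single partition of the wires into strands under which \emph{every} query causes few swaps. For one flipped bit, the possible effects form a forest, and a heavy-path decomposition \cite{ST83} would do. Several flipped bits, however, can deflect each other many times. We first consider a \emph{random} query. If a gate often sees both $(0,1)$ and $(1,0)$, then it decreases the sum of the entropies of the registers. A query supplies only $O(d\log N)$ entropy, so most gates have a good choice of strands. The minimax theorem turns this into one choice for all queries.

\section{From Greedy Matchings to Comparator Circuits}

We now reduce both theorems to statements about circuits. Let each gate have a weight. We need two queries:
\begin{enumerate}[(a)]
\item $\Read(p,\tau)$ returns the bit of register $p$ after all gates with time at most $\tau$.
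\item $\Total$ returns the total weight of the gates that fire.
\end{enumerate}
Let $N\ge2$ bound the number of registers plus the number of gates. The next two theorems are proved in Sections~\ref{s:dyn} and~\ref{s:sens}.

\begin{theorem}\label{t:cdyn}
A comparator circuit can be maintained deterministically under $T$ gate insertions and deletions in space $O(N)$ and total time $O((N+TN^{2/3})\log N)$, so that $\Read$ takes $O(\log N)$ time and $\Total$ takes $O(1)$ time.
\end{theorem}

\begin{theorem}\label{t:csens}
Given a comparator circuit and $d\le N$, one can deterministically build in polynomial time a structure of size $O(N)$ that processes any $d$ gate insertions and deletions in $O(d^4\log^2N)$ time. For the modified circuit, it then answers $\Read$ in $O(\log N)$ time and $\Total$ in $O(1)$ time.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:dyn} and~\ref{t:sens}]
We use the standard simulation of the greedy scan by comparators (cf.\ \cite{MS92,CFL14}). Each vertex $v$ has a register $v^+$, initially $1$, and a register $v^-$, initially $0$. An edge $uv$ gives two consecutive gates $(u^+,v^-)$ and $(v^+,u^-)$, placed according to its rank. The first has the weight of the edge, and the second has weight $0$.

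By induction, between edges we have $(v^+,v^-)=(1,0)$ if $v$ is free, and $(0,1)$ otherwise. Indeed, if $u$ and $v$ are both free, then both gates fire. If (say) $u$ is matched, then the first gate does not fire because $u^+=0$, and the second does not fire because $u^-=1$.

Hence $\Total$ is the weight of the greedy matching, and an edge update is two gate updates. The matching edge of $v$, if any, is the first edge at $v$ after which $v^+=0$. We keep the edges at $v$ sorted by rank and find it by binary search, with $O(\log m)$ calls to $\Read$. In the oracle, we search the original and the inserted edges of $v$ separately, and take the earlier result.
\end{proof}

The lower bound is a direct reduction.

\begin{claim}\label{c:omv}
Assume the OMv conjecture and let $\epsilon>0$. No algorithm with polynomial preprocessing time supports edge updates and mate queries for the greedy matching in $O(m^{1/2-\epsilon})$ amortised time.
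\end{claim}
\begin{proof}
By \cite{HKNS15}, the conjecture implies that after polynomial preprocessing of a Boolean $s\times s$ matrix $A$, one cannot compute the Boolean products $y^{\mathsf T}Az$ for $s$ online pairs $(y,z)$ in total time $s^{3-\Omega(1)}$. Create an edge $a_ib_j$ whenever $A_{ij}=1$. For the current pair, attach a pendant edge to $a_i$ if $y_i=0$, and to $b_j$ if $z_j=0$, ranking all pendant edges first. Then $y^{\mathsf T}Az=1$ if and only if some $a_i$ is matched to some $b_j$. Each pair takes $O(s)$ operations and $m=O(s^2)$, so the total time would be $O(s^{3-2\epsilon})$.
\end{proof}

\section{The Dynamic Structure}\label{s:dyn}

This section proves Theorem~\ref{t:cdyn}. We divide the updates into phases of length $k=\lceil N^{1/3}\rceil$. At the start of a phase we discard everything and compute the run from scratch. We call it the \emph{base run}, and call its bits the \emph{base values}.

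A gate becomes \emph{special} when it is inserted or deleted during the phase; the other gates are \emph{ordinary}. A deleted gate stays until the end of the phase and acts as the identity. (Ties in time with deleted gates are broken arbitrarily.) An insertion splits two wires, and both halves of a wire inherit all data attached to it. In the analysis, we regard an inserted gate as having acted as the identity before its insertion. In this way, all runs of the phase are assignments to the same set of wires.

\subsection{The Strands}

We maintain a set of \emph{marked} wires, initially empty. The first wire of each register is unmarked, and both outputs of each special gate are marked. Every ordinary gate obeys the following rules.
\begin{enumerate}[(i)]
\item It has as many marked outputs as marked inputs.
\item If exactly one input is unmarked, and its base value is $c$, then the marked output is the OR output when $c=0$, and the AND output when $c=1$.\label{r:one}
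\end{enumerate}
In the situation of (\ref{r:one}), as long as the unmarked input carries $c$, the unmarked output also carries $c$ and the marked output copies the marked input. By induction on time, it follows that \emph{every unmarked wire carries its base value}.

When a gate becomes special, we take its unmarked outputs one at a time and grow a \emph{strand} from each. We mark the wire and look at the gate where it ends. If there is no such gate, or if it is special, we stop. Otherwise the rules require exactly one more output of this gate to be marked, and we continue with that output.

The strands partition the marked wires. There are at most $2k$ of them, and each has at most one wire at any instant. A strand keeps its identity if a gate on it later becomes special, or is inserted on it.

An ordinary gate with two marked inputs is a \emph{junction}. Two strands pass through it. The one leaving by the AND output is its \emph{lower} strand, and the other is its \emph{upper} strand. The junction \emph{swaps} in a run if the lower strand enters with $1$ and the upper strand enters with $0$. Note that the bit along a strand can change only at a special gate or at a junction that swaps.

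\begin{claim}\label{c:order}
All wires of a strand have the same base value. Moreover, there is a linear order $\prec$ on the strands such that at every junction, the lower strand precedes the upper strand.
\end{claim}
\begin{proof}
Suppose a growing strand enters an ordinary gate on a wire with base value $c$. If it is the first strand there, then by (\ref{r:one}) it leaves by the output that copies this input, which has base value $c$. If it is the second, then the first strand obeyed (\ref{r:one}) with this very $c$. So the remaining output has base value $c$; it is the AND output if $c=0$, and the OR output if $c=1$.

Thus a new strand with base value $0$ is the lower strand wherever it meets an older one, and we place it before all older strands. A new strand with base value $1$ is always the upper strand, and we place it after them.
\end{proof}

The next claim adapts the argument that a sorting network on $s$ lines has at most $\binom s2$ irredundant comparators; see \cite[Section 5.3.4]{Knu98} and \cite{GR20}. The order $\prec$ is what allows us to count \emph{all} gates that swap.

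\begin{claim}\label{c:swaps}
At most $10k^2+k$ distinct gates swap during a phase.
\end{claim}
\begin{proof}
At most $k$ gates become special, so consider the strands and junctions at the end of the phase. A wire that is unmarked at that point carried its base value in every run of the phase. Hence, in each of these runs, a strand can change its bit only at a special gate or a junction.

We go through the gates in time order and maintain a set $R$, initially empty, of pairs $(i,j)$ of strands present at the current instant. The invariant is that each $(i,j)\in R$ satisfies $i\prec j$, and that the bit of $i$ is at most the bit of $j$ in every run of the phase.

At a special gate, we remove all pairs involving a strand incident to the gate. There are at most four such strands, so at most $8k$ pairs are removed.

Now take a junction with lower strand $i$ and upper strand $j$. If $(i,j)\in R$, then it never swaps, and we leave $R$ alone. Otherwise we add $(i,j)$, and do the following for every other strand $\ell$.
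\begin{itemize}
\item If $(\ell,i)\in R$ but $(\ell,j)\notin R$, replace $(\ell,i)$ by $(\ell,j)$.
\item If $(j,\ell)\in R$ but $(i,\ell)\notin R$, replace $(j,\ell)$ by $(i,\ell)$.
\end{itemize}
After the gate, $i$ carries the minimum of the two bits and $j$ carries the maximum. A bit that was at most one of them is at most the maximum, and a bit that was at most both is at most the minimum. This verifies the pairs $(\ell,j)$ and $(\ell,i)$, and the pairs $(i,\ell)$ and $(j,\ell)$ are symmetric. Since $i\prec j$, the new pairs respect $\prec$, and $(j,i)$ was not in $R$. So the invariant holds, and $|R|$ has grown by one.

We always have $|R|\le\binom{2k}{2}\le2k^2$, and at most $8k^2$ pairs are removed at special gates. Therefore $R$ grows at most $10k^2$ times.
\end{proof}

\subsection{The Data Structure}

For each register we keep its wires in a balanced search tree. Each wire records its base value and its strand, if it has one. We also keep the following objects.

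\paragraph{Cuts and pieces.} A \emph{cut} is a special gate, or a junction that has swapped during the phase. The cuts divide the strands into \emph{pieces}, and every piece starts at a cut. By Claim~\ref{c:swaps}, there are $O(k^2)$ cuts and pieces. Each strand keeps its pieces in a search tree, with one bit per piece. The \emph{stored value} of a wire is the bit of its piece if it is marked, and its base value otherwise. It can be found in $O(\log N)$ time, and this is how we answer $\Read$.

\paragraph{Sentinels.} For strands $i$ and $j$, let $L_{ij}$ be the time-sorted array of junctions with lower strand $i$ and upper strand $j$. It is built when the younger of the two strands is grown, and never changes. (A gate stays in it even if it becomes special.) A gate of $L_{ij}$ is a \emph{sentinel} if no earlier gate of $L_{ij}$ is entered by the same two pieces. Pieces are only ever subdivided, so a sentinel remains a sentinel.

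\paragraph{Watches.} A sentinel that is not a cut is \emph{watched} by one of its strands. The lower strand expects to carry $0$ at the sentinel, while the upper strand expects to carry $1$. A watch is \emph{broken} if the stored value is not the expected one. Thus an unbroken watch certifies that the gate does not swap. For $b\in\{0,1\}$, strand $i$ keeps the watches that expect $b$ in a search tree $W_i^b$, sorted by time.

\medskip
To \emph{declare} a gate a cut, we drop its watch, if any, and split the pieces passing through it; both halves keep the old bit. In each of the $O(k)$ arrays involving the affected strands, only the first gate after the cut can become a new sentinel. We find these by binary search and leave them \emph{unwatched} for the moment. This takes $O(k\log N)$ time.

\subsection{The Update Algorithm}

Call a gate \emph{pending} if it is a cut, an unwatched sentinel, or a sentinel with a broken watch. An update handles the pending gates in time order, as shown in Algorithm~\ref{a:update}.

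\begin{algorithm}[H]
\caption{Inserting or Deleting a Gate}\label{a:update}
\begin{algorithmic}[1]
\Function{Update}{$g$}
\State make $g$ special, and declare it a cut if it is not one yet
\State grow a strand from each unmarked output of $g$, as one piece storing its base value
\State build the arrays of the new strands, and leave their sentinels unwatched
\State $\tau\gets-\infty$
\While{some gate later than $\tau$ is pending}
  \State let $h$ be the earliest such gate, and set $\tau$ to its time
  \State drop the watch of $h$, if any
  \If{$h$ is not a cut, and swaps on its stored inputs}
    \State declare $h$ a cut
  \EndIf
  \If{$h$ is a cut}
    \State evaluate $h$ on its stored inputs
    \State store the results in the two pieces starting at $h$
  \Else
    \State let the lower strand watch $h$ if it carries $0$, and the upper strand otherwise
  \EndIf
\EndWhile
\EndFunction
\end{algorithmic}
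\end{algorithm}

\begin{claim}\label{c:correct}
After each update, the stored values form the run of the current circuit, and every sentinel that is not a cut has an unbroken watch.
\end{claim}
\begin{proof}
Handling a gate at time $\tau$ changes stored values only on wires that start at time $\tau$ or later, and creates sentinels only after $\tau$. So once the loop has passed a gate, the stored values on its four wires are final, as is its watch.

Every cut is handled, so its stored outputs agree with its stored inputs. A sentinel that is not a cut was either handled and given an unbroken watch, or skipped because it had one. Now take any junction that is not a cut. Its two pieces enter some sentinel, which is the junction itself or an earlier gate of the same array. In the latter case the sentinel is not a cut either, since the pieces continue past it. Therefore the stored bit of the lower piece is at most that of the upper piece, and it is correct for both strands to keep their bits. At an ordinary gate with at most one marked input, the stored values are consistent by the marking rules.

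Finally, the first wire of each register stores its initial value. The run is the only assignment with all these properties.
\end{proof}

In particular, the loop declares a junction a cut only if it really swaps in the current run.

\paragraph{Finding the next pending gate.} During the loop we keep a priority queue. It contains the cuts and unwatched sentinels that have not yet been handled, and at most one \emph{candidate} per strand. Whenever a strand $i$ leaves the handled gate with bit $b$, we replace its candidate by the first gate of $W_i^{1-b}$ after time $\tau$.

Every strand starts at a cut, so its candidate is set in time. Its stored bit is constant between two consecutive handled gates on it, because all cuts are handled. Hence no broken watch is missed, and a candidate that reaches the front of the queue is indeed broken. Apart from declaring cuts, an iteration of the loop takes $O(\log N)$ time.

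\begin{claim}\label{c:iter}
The loop performs $O(k^3)$ iterations during a phase.
\end{claim}
\begin{proof}
Each update handles $O(k^2)$ cuts. It remains to count the iterations in which $h$ is an unwatched sentinel or has a broken watch.

Consider the pieces at the end of the phase. Each of them carries a single bit in every run of the phase: this follows from Claim~\ref{c:correct} once its strand exists, and from Claim~\ref{c:order} before that. Let $\rho(A)$ be the number of updates that change the bit of piece $A$.

Fix a sentinel, and let $A$ and $B$ be the pieces entering it. It is handled at most once for being unwatched. Whenever it is handled for a broken watch, the current update has changed the bit of the watching piece. The watch then passes to the other strand, unless the sentinel becomes a cut. So the breaks alternate between $A$ and $B$, and the sentinel accounts for at most
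\[2\min\{\rho(A),\rho(B)\}+2\]
iterations. We charge them to whichever of $A$ and $B$ starts later, breaking ties arbitrarily.

Now fix a piece $A$. All partners $B$ in the sentinels charged to $A$ are present at the instant just after $A$ starts. There are at most $2k$ such pieces, and they occupy different registers at that instant. By (\ref{e:lip}), each update changes at most two of them, so $\sum_B\rho(B)\le2k$. By the definition of sentinels, $A$ and $B$ enter at most two sentinels together, one in each of the arrays of their strands. Therefore $A$ is charged at most
\[2\sum_B\bigl(2\rho(B)+2\bigr)\le16k.\]
Summing over the $O(k^2)$ pieces proves the claim.
\end{proof}

\paragraph{Maintaining $\Total$.} A gate $(p,q)$ of weight $w$ contributes $w(x-x')$, where $x$ and $x'$ are the bits of $p$ just before and just after the gate. This formula is also correct for a deleted gate, where it gives $0$. We evaluate it directly for the at most $k$ inserted gates. The other gates contribute a linear form, whose coefficients sit at the ends of wires and whose base value we compute at the start of the phase. When growing a strand, we store the prefix sums of the coefficients along it. A piece whose bit differs from its base value then changes the linear form by plus or minus one range sum. So we can recompute $\Total$ after each update in $O(k^2\log N)$ time.

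\paragraph{Summary.} No wire is marked twice, so starting the phase, growing the strands, and building their arrays take $O(N\log N)$ time in total. Declaring the $O(k^2)$ cuts takes $O(k^3\log N)$ time. The same bound holds for the loop, by Claim~\ref{c:iter}, and for $\Total$. As $k^3=O(N)$, a phase of at most $k$ updates takes $O(N\log N)$ time and $O(N)$ space. There are at most $T/k+1$ phases, which proves Theorem~\ref{t:cdyn}.

\section{The Sensitivity Oracle}\label{s:sens}

This section proves Theorem~\ref{t:csens}. Fix a circuit $C$, call its run the base run, and let $f=2d$.

A \emph{flip} negates a given register at a given instant. A \emph{perturbed run} is an execution of $C$ with at most $f$ flips. After $d$ gate updates, the run of the modified circuit is a perturbed run of $C$. Indeed, two flips imitate an inserted gate that fires, and two flips undo a deleted gate that would have fired.

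A \emph{pairing} chooses, at every gate, one input to be continued by the AND output, while the other is continued by the OR output. This partitions \emph{all} wires into strands. We define lower strands, upper strands, and swaps as before. Choosing the pairing at a gate amounts to choosing which of the input patterns $(1,0)$ and $(0,1)$ counts as a swap.

\subsection{A Pairing with Few Swaps}

We first describe a polytope $\caP$ that contains the local statistics of every perturbed run. A point $\mu\in\caP$ gives each gate $g$ a probability distribution $(\mu_g^{00},\mu_g^{01},\mu_g^{10},\mu_g^{11})$ on its input patterns. For a wire $e$ that enters a gate, let $\beta_e$ be the probability that $e$ carries $1$ according to that gate. Let $\alpha_e$ be the same probability according to the gate where $e$ starts, or the initial bit if $e$ is the first wire of a register. Both are linear in $\mu$. We require:
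\begin{enumerate}[(I)]
\item $\sum_e|\alpha_e-\beta_e|\le f$.\label{P:flow}
\item If the base input of $g$ is $(1,1)$, then $\mu_g^{00}\le2f(\mu_g^{01}+\mu_g^{10})$. Otherwise, $\mu_g^{11}\le2f(\mu_g^{01}+\mu_g^{10})$.\label{P:mix}
\end{enumerate}

\begin{claim}\label{c:member}
For every perturbed run there is a point $\mu\in\caP$ which, at every gate, gives probability at least $1/2$ to the input pattern of that run.
\end{claim}
\begin{proof}
For $0\le t\le f$, let $y^t$ be the execution that performs only the first $t$ flips (all of them, if there are fewer). Pick $y^f$ with probability $1/2$, and each of $y^0,\dots,y^{f-1}$ with probability $1/(2f)$. Let $\mu_g$ be the resulting distribution of the input of $g$.

We have $\alpha_e=\beta_e$ on every wire without a flip, which gives (\ref{P:flow}). By (\ref{e:lip}), $y^t$ and $y^{t+1}$ differ in at most one register at each instant. So as $t$ grows, the input of $g$ starts at its base pattern and changes one bit at a time. If the left-hand side in (\ref{P:mix}) is positive, then some $y^t$ must therefore have input $(0,1)$ or $(1,0)$ at $g$. In this case the right-hand side is at least $1$.
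\end{proof}

Let $B=(4f+2)(f\ln N+2)=O(d^2\log N)$.

\begin{claim}\label{c:entropy}
Every $\mu\in\caP$ satisfies $\sum_g\min\{\mu_g^{10},\mu_g^{01}\}\le B$.
\end{claim}
\begin{proof}
Let $H(y)=-y\ln y-(1-y)\ln(1-y)$, so that $H''(y)=-1/(y(1-y))$. Fix a gate $g$ and write $a=\mu_g^{10}$, $b=\mu_g^{01}$, and $c=\mu_g^{11}$. Its inputs are $1$ with probabilities $c+a$ and $c+b$, and its outputs with probabilities $c$ and $c+a+b$. Define its \emph{loss} as
\[\lambda_g=H(c+a)+H(c+b)-H(c)-H(c+a+b)=\int_0^a\!\!\int_0^b\frac{\mathrm dt\,\mathrm ds}{(c+s+t)(1-c-s-t)}.\]
The first factor of the denominator is at most $\mu_g^{11}+a+b$, and the second is at most $\mu_g^{00}+a+b$. Both are at most $1$, and by (\ref{P:mix}) one of them is at most $(2f+1)(a+b)$. Hence, if $a+b>0$,
\[\lambda_g\ge\frac{ab}{(2f+1)(a+b)}\ge\frac{\min\{a,b\}}{4f+2}.\]
The resulting bound on $\lambda_g$ is trivial if $a+b=0$.

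Now we sum the losses and group the terms by wires. The first wire of a register has $H(\alpha_e)=0$, and the last wire contributes a non-positive term. So, summing over the at most $2N$ wires that enter a gate,
\[\sum_g\lambda_g\le\sum_e\bigl(H(\beta_e)-H(\alpha_e)\bigr)\le\sum_eH(|\alpha_e-\beta_e|).\]
The last step holds because $H$ is subadditive (being concave with $H(0)=0$) and $H(y)=H(1-y)$. Finally, $H(\delta)\le\delta-\delta\ln\delta\le\delta\ln N+1/N$, where the second inequality is the tangent bound at $\delta=1/N$. By (\ref{P:flow}), the total loss is at most $f\ln N+2$, and the claim follows.
\end{proof}

\begin{claim}\label{c:pairing}
In polynomial time one can find a pairing under which the base run has no swaps, and every perturbed run has at most $8B$ swaps.
\end{claim}
\begin{proof}
For a vector $z$ with one coordinate $z_g\in[0,1]$ per gate, let
\[\Phi(z,\mu)=\sum_g\bigl(z_g\mu_g^{10}+(1-z_g)\mu_g^{01}\bigr).\]
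By the minimax theorem and Claim~\ref{c:entropy},
\[\min_z\max_{\mu\in\caP}\Phi(z,\mu)=\max_{\mu\in\caP}\min_z\Phi(z,\mu)\le B.\]
With one auxiliary variable per absolute value, $\caP$ is described by $O(N)$ linear constraints. So we can find an optimal $z$ by dualising the inner maximum and solving one linear program.

Let $(1,0)$ be the swapping pattern at $g$ if $z_g\ge1/2$, and $(0,1)$ otherwise. Take a perturbed run and its point $\mu$ from Claim~\ref{c:member}. Each gate that swaps in this run contributes at least $1/4$ to $\Phi(z,\mu)$, so at most $4B$ gates swap. This applies to the base run too. We now reverse the choice at the gates that swap in the base run, which adds at most $4B$ swaps to any other run.
\end{proof}

\subsection{The Query Algorithm}

Fix the pairing of Claim~\ref{c:pairing}. Since the base run has no swaps, each strand has a single base value. We store:
\begin{itemize}
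\item the sorted wires of each register, and the strand of each wire;
\item all gates, sorted by the triple (lower strand, upper strand, time);
\item for each strand, the prefix sums used for $\Total$ in Section~\ref{s:dyn};
\item for each strand $i$, the time-sorted array $K_i$ of the gates on $i$ that would swap if $i$ alone differed from its base value.
\end{itemize}
We call the other strand at a gate of $K_i$ its \emph{partner}. Following the document listing technique of Muthukrishnan \cite{Mut02}, each entry of $K_i$ records the position of the previous entry with the same partner ($-\infty$ if there is none), and we build a range-minimum tree on these records. The total size is $O(N)$.

Given $d$ gate updates, we sweep through time and maintain the set $\Delta$ of strands whose current bit differs from their base value. Initially $\Delta$ is empty, and by (\ref{e:lip}) we always have $|\Delta|\le f$. The set changes only at \emph{events}, namely the $d$ updated gates and the at most $8B$ gates that swap. At an event, we compute the outputs of the gate in the modified circuit, and adjust $\Delta$ for the two strands carrying them.

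\begin{claim}\label{c:next}
Given the current time $\tau$ and the set $\Delta$, the next event can be found in $O(f^2\log N)$ time.
\end{claim}
\begin{proof}
It suffices to find the first gate of $C$ after $\tau$ that swaps on the current bits of the strands, and compare it with the next updated gate. As the base run has no swaps, such a gate involves a strand in $\Delta$.

For gates with both strands in $\Delta$, we perform one binary search in the sorted triples for each ordered pair of strands in $\Delta$ whose current bits are $1$ and $0$.

The remaining gates are, for each $i\in\Delta$, the entries of $K_i$ whose partner is not in $\Delta$. Let $s$ be the first position of $K_i$ after time $\tau$. An entry at position at least $s$ is the first occurrence of its partner in this suffix exactly when its record is smaller than $s$. The range-minimum tree lists these entries from left to right in $O(\log N)$ time each, and we stop at the first one whose partner is outside $\Delta$. Since their partners are distinct, we inspect at most $f+1$ entries for each $i$.
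\end{proof}

\paragraph{Summary.} There are $O(d^2\log N)$ events, so the sweep takes $O(d^4\log^2N)$ time. We record the intervals during which each strand belongs to $\Delta$, and sort them by strand and time. To answer $\Read$, we locate the wire and its strand, and search these intervals. To compute $\Total$, we take one range sum per interval and evaluate the inserted gates directly. This proves Theorem~\ref{t:csens}.

\section{Conclusions and Open Problems}

We have shown that the greedy matching can be maintained in sublinear time for every order of the edges, even though a single update may change all of it. Several questions remain.
\begin{enumerate}
\item What is the right exponent of the update time? Under the OMv conjecture it lies between $1/2$ and $2/3$. Only $O(k^2)$ gates swap in a phase, but we spend $\tilde O(N+k^3)$ time on it. A bound of $\tilde O(N+k^2)$ would be optimal.
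\item Can the update time be made worst-case? Similarly, can the pairing of Claim~\ref{c:pairing} be found in near-linear time, without linear programming?
\item Is there a compact sensitivity oracle for stable matchings with arbitrary preferences? These correspond to comparator networks with feedback \cite{MS92}. There, one flip can change both inputs of a gate, so our proof of condition (\ref{P:mix}) no longer applies.
\end{enumerate}

\end{document}
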